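# Global solutions of the Cahn–Hilliard–Cook equation with degenerate mobility, and of the no-slip stochastic thin-film equation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global martingale solutions of the Cahn–Hilliard equation with degenerate mobility $m$, driven by the conservative noise $\operatorname{div}(\sqrt{m(u)}\circ d\xi)$, in dimensions $d\le3$. The noise is spatially correlated and of arbitrary strength. The result covers $m(u)=u(1-u)$ with the Flory–Huggins potential and every measurable initial concentration with mean in $(0,1)$. The same construction gives global finite-energy solutions of the stochastic thin-film equation with mobility $u^3$ in the physical dimension $d=2$.

## 1. The problem and the results

We work on the unit torus $\mathbb T^d$ and put $Q=(0,T)\times\mathbb T^d$, with $T<\infty$ arbitrary. Unmarked integrals are over $\mathbb T^d$. We write $\bar u=\int u$, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|=\|\cdot\|_2$. Consider

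$$du=\operatorname{div}\big(m(u)\nabla(-\Delta u+W'(u))\big)dt+\operatorname{div}\big(\sqrt{m(u)}\circ d\xi\big).\tag{1}$$

The coefficient $\sqrt m$ is the one prescribed by the fluctuation–dissipation relation. The noise is $\xi=\sum_kf_k\beta^k$, with independent $\mathbb R^d$-valued Brownian motions $\beta^k$ and

$$\sum_k\|f_k\|_{C^2}^2<\infty,\qquad \sum_kf_k^2\equiv\kappa>0 .$$

This includes white noise convolved in space with any nonzero smooth kernel. We treat two settings.

* **(CH)** $d\le3$, $I=(0,1)$, and $m(r)=[r(1-r)]^n$ with $n\ge1$. The potential $W\in C^\infty(I)$ satisfies $-C\le W''\le C/(r(1-r))$. This includes the Flory–Huggins potential $r\log r+(1-r)\log(1-r)+c\,r(1-r)$.
* **(TF)** $d\le2$, $I=(0,\infty)$, and $m$ is a finite sum of positive multiples of powers $r^{n_j}$ with $2\le n_j\le4$. We put $n=\min n_j$. Either $W=0$, or $W$ is a finite linear combination of negative powers whose most singular term is $cr^{-p}$ with $c>0$. This includes the no-slip and Navier-slip mobilities and Lennard-Jones potentials.

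### Previous results

*Cahn–Hilliard.* Elliott and Garcke [EG] constructed weak solutions of the deterministic equation with degenerate mobility. Thermal noise was introduced by Cook [C], and the case of constant mobility has been studied extensively; see [DPD, DZ, RYZ]. The two results closest to (1) are the following.

* Scarpa [Sc] allows degenerate mobility and the logarithmic potential. His noise $\sum g_k(u)d\beta_k$ has Lipschitz coefficients, contains no derivative, and does not conserve mass.
* Di Primio, Grasselli and Scarpa [DGS] allow conservative multiplicative noise and the logarithmic potential. Their mobility is constant and their noise coefficients lie in $W^{2,\infty}$, which excludes $\sqrt{u(1-u)}$.

Square-root conservative noise is understood for *second-order* equations through kinetic solutions [FG, Fe]. I know of no global existence result for (1) in setting (CH), in any dimension.

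*Thin films.* The model is due to [DMS, GMR]. In $d=1$, Dareiotis, Gess, Gnann and Grün [DGGG] obtained global solutions for $m=r^n$ with $n\in[8/3,4)$, and Sauerbrey [S2] for $n\in(2,3)$. Agresti and Sauerbrey [AS] proved local well-posedness in every dimension, and global well-posedness in $d=1$ with a repulsive potential. In $d=2$, global solutions were known only for $m=r^2$, where the noise is linear [MG, S1]; see the recent account in [GOS, §2.7].

### New results

Put $F=\sqrt m$ and define $A,\Phi,G$ by

$$A'=mW'',\qquad \Phi'=(F')^2,\qquad G''=1/m,\qquad A=\Phi=G=G'=0\ \text{ at }r=\tfrac12 .\tag{2}$$

We extend these functions to $\partial I$ by their possibly infinite limits. With $q=\sum|\nabla f_k|^2\in C^1$ we have

$$\textstyle\sum f_k\nabla f_k=0,\qquad \sum f_k\Delta f_k=-q.\tag{3}$$

The Stratonovich correction in (1) is therefore $\frac\kappa2\Delta\Phi(u)$.

A *martingale solution* consists of a stochastic basis, Brownian motions $\beta^k$, and an adapted process $u$ with the following properties almost surely. First,
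$$u\in C([0,T];H^{-5})\cap L^2(0,T;H^2),\quad u\in\bar I\text{ a.e.},\quad m(u)\in L^2(0,T;H^1),\quad A(u),\Phi(u)\in L^1(Q).$$
Second, for all smooth $\varphi$ and all $t\le T$,

$$\begin{aligned}\int u(t)\varphi=\int u_0\varphi&+\int_0^t\!\!\int\Big[-\Delta u\,\operatorname{div}(m(u)\nabla\varphi)+\big(A(u)+\tfrac\kappa2\Phi(u)\big)\Delta\varphi\Big]ds\\&-\sum_k\int_0^t\Big(\int f_kF(u)\nabla\varphi\Big)\cdot d\beta^k .\end{aligned}\tag{4}$$

In particular, mass is conserved. The distribution $J=-\nabla(m(u)\Delta u)+\Delta u\nabla m(u)+\nabla A(u)$ represents $m(u)\nabla(-\Delta u+W'(u))$.

**Theorem 1 (Cahn–Hilliard–Cook).** *Assume (CH). Let $u_0:\mathbb T^d\to[0,1]$ be measurable, with $0<\bar u_0<1$ and $G(u_0)\in L^1$; the last condition is automatic if $n<2$. Then (1) has a martingale solution with*

$$\mathbb E\Big[\operatorname*{ess\,sup}_{t\le T}\int G(u)+\int_0^T\|\Delta u\|^2dt\Big]<\infty.\tag{5}$$

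*If $n=1$, then $0<u<1$ a.e. and*

$$\mathbb E\int_Q\big(\log^2u+\log^2(1-u)\big)<\infty.\tag{6}$$

*If $n\ge2$ and $u_0\in H^1$, then $u\in I$ a.e., $J$ is a function, and*

$$\mathbb E\log\Big(1+\operatorname*{ess\,sup}_{t\le T}\big(\|\nabla u\|^2+\|W(u)\|_1\big)+\int_Q\frac{|J|^2}{m(u)}\Big)<\infty.\tag{7}$$

**Theorem 2 (thin films).** *Assume (TF). Let $u_0\in H^1$ be positive a.e., with $G(u_0),W(u_0)\in L^1$. Then (1) has a martingale solution that is positive a.e. and satisfies (5) and (7).*

For $n=1$, Theorem 1 allows the completely segregated state $u_0=\mathbf 1_E$. Theorem 2 contains the case $d=2$, $m=r^3$, with or without a potential. We do not claim uniqueness, nor an energy estimate when $n<2$.

### Method

The key idea comes from [DGGG]. For Stratonovich noise with coefficient $\sqrt m$, the Bernis–Friedman entropy $\int G(u)$ [BF] obeys a closed estimate. Its dissipation $\|\Delta u\|^2$ can then pay for the error terms in a second estimate that does not close by itself. We add three ingredients.

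1. We penalise excursions out of $I$, as for reflected SPDEs [NP]. The entropy forces the penalty to vanish in the limit. The penalty also makes an inequality for non-negative functions (Lemma 5) available for sign-changing approximations.
2. For $n=1$ we have $\Phi(r)=\frac14\log\frac r{1-r}-(r-\frac12)$. An $L^1$ bound on $\Phi(u)$, such as Fehrman [Fe] derives from an $H^{-1}$ estimate for second-order equations, would not exclude a singular measure in the limit. We obtain an $L^2$ bound by pairing an entropy density with $(-\Delta)^{-1}(u-\bar u)$, in the spirit of Lions's pressure estimate [L].
3. For $n\ge2$ we estimate the logarithm of the energy. This avoids the embedding $H^1\subset L^\infty$ used in one dimension.

## 2. Regularised coefficients

Constants $c,C$ depend only on $T,m,W,(f_k),u_0$. Constants $c_\varepsilon,C_\varepsilon$ may also depend on the small parameter $\varepsilon$, but never on the penalty parameter $\lambda$ introduced below.

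Fix a smooth convex function $s$ with $s=\frac12$ on $(-\infty,0]$ and $s(r)=r$ for $r\ge1$. Put $S(r)=\varepsilon s(r/\varepsilon)$ for $r\le\frac12$. For $r\ge\frac12$ put

$$S(r)=1-S(1-r)\ \text{ in (CH)},\qquad S(r)=\big(2-s(2-\varepsilon r)\big)/\varepsilon\ \text{ in (TF)}.$$

Then $S$ is smooth, has compact range in $I$, and is the identity on $[\varepsilon,1-\varepsilon]$, respectively $[\varepsilon,1/\varepsilon]$. Also $0\le S'\le1$, and $S'=0$ outside $I$.

Let $\delta(r)=\varepsilon+\operatorname{dist}(r,\partial I)$. On $[0,\frac12]$ we have $S\ge r$, $S\asymp\delta$ and $|S''|\le C/\delta$. In (TF), on $[\frac12,\infty)$ we have $S\le r$ and $|S''|\le C/S$.

Define
$$m_\varepsilon=m\circ S,\qquad F_\varepsilon=F\circ S,\qquad W_\varepsilon'=W'\circ S,\qquad W_\varepsilon(\tfrac12)=W(\tfrac12).$$
Define $A_\varepsilon,\Phi_\varepsilon,G_\varepsilon$ from these by (2); then $A_\varepsilon=A\circ S$. Let $H_\varepsilon(r)=\int_{1/2}^r1/F_\varepsilon$. Finally, let $P(r)=r-\pi(r)$, where $\pi$ is the nearest-point projection onto $\bar I$.

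**Lemma 3.** *The following hold on $\mathbb R$.*

1. *$P^2\le C\varepsilon G_\varepsilon$ and $G_\varepsilon'P\ge c|\log\varepsilon|\,|P|$.*
2. *$|H_\varepsilon|\le C(1+G_\varepsilon)$.*
3. *$W_\varepsilon''\ge-C$, $\ W_\varepsilon\ge-C(1+|r|)$ and $W_\varepsilon'P\ge-C|P|$.*
4. *In (CH), $|A_\varepsilon|+|A_\varepsilon'|\le C$. In (TF), $|A'_\varepsilon|\le C(1+|W_\varepsilon|+r^2)$ and $|A_\varepsilon|\le C(1+|W_\varepsilon|^\theta+|r|^3)$ for some $\theta\in(0,1)$.*
5. *If $n\ge2$, then $|F_\varepsilon''|\le C\mathbf 1_I(1+1/\delta)$. Moreover $F_\varepsilon+|F_\varepsilon'|^2$ is then at most $C$ in (CH), and at most $C(1+r^2)$ in (TF).*

*Proof.* In (CH) the endpoint $1$ is treated in the same way as $0$.

(1) For $r<0$ we have $G_\varepsilon(r)\ge G_\varepsilon(0)+r^2/(2m_\varepsilon(0))$, with $m_\varepsilon(0)\le C\varepsilon$. Also $-G_\varepsilon'(r)\ge\int_\varepsilon^{1/2}1/m\ge c|\log\varepsilon|$.

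(2) Let $0\le r\le\frac12$ and $x=r+\varepsilon$. Then $|H_\varepsilon(r)|\le C\int_x^1y^{-n/2}dy$, which is bounded if $n<2$ or $x\ge\frac14$. Otherwise use $y^{-n/2}\le y^{1-n}$ and
$$G_\varepsilon(r)\ge c\int_{2x}^{1/2}y^{1-n}dy\ge c'\int_x^{1/4}y^{1-n}dy.$$
For $r<0$, use $|H_\varepsilon(r)|\le|H_\varepsilon(0)|+1+r^2/(2m_\varepsilon(0))$. In (TF), for $r\ge\frac12$, we have $H_\varepsilon\le Cr$ and $G_\varepsilon\ge c(r-1)$.

(3) We have $W''\ge-C$. Also $W'\le C$ to the left of $\frac12$, and $W'\ge-C$ to the right.

(4) In (CH), $mW''$ is bounded. In (TF) with $W\neq0$, $|mW''|\le C(r^{-p}+r^2)$. Since $W_\varepsilon\ge W(\varepsilon)$ on $(-\infty,\varepsilon]$, we have $S^{-p}\le C(1+|W_\varepsilon|)$. Choose $\theta$ with $\theta p>p-1$.

(5) Use the chain rule, the bounds on $S$, and $|F^{(j)}(r)|\le C(r+r^2)r^{-j}$ for $j\le2$. This last bound holds on $I$ in (TF) and on $(0,\frac12]$ in (CH). ∎

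Let $u_0^\varepsilon$ be a mollification of $u_0$ at scale $\varepsilon$. On $\bar I$ we have $G_\varepsilon\le G+C(1+r^2)$, so Jensen's inequality gives $\int G_\varepsilon(u_0^\varepsilon)\le C$.

On $I$ we also have $W_\varepsilon\le C$ in (CH), and $W_\varepsilon\le C(1+r+r^{-p})$ in (TF) with $W\ne0$. Hence, again by Jensen's inequality, $\int(\frac12|\nabla u_0^\varepsilon|^2+W_\varepsilon(u_0^\varepsilon))\le C$ whenever (7) is claimed.

## 3. The approximate problem

**In Sections 3–6 we omit the subscript $\varepsilon$ from $m,F,W,A,\Phi,G,H$.** Inside integrals these functions are evaluated at $u$.

Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\lambda\ge1$ consider

$$du=\Big[\operatorname{div}(m(u)\nabla\mu)-\lambda P(u)+\tfrac\kappa2\gamma^2\Delta\Phi(u)\Big]dt+\gamma\sum_k\nabla(f_kF(u))\cdot d\beta^k,\tag{8}$$

where $\mu=-\Delta u+W'(u)$, $\gamma=\zeta(\varepsilon\|\nabla u\|^2)$ and $u(0)=u_0^\varepsilon$.

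### Two identities

Suppose $u\in C([0,T];H^1)\cap L^2(0,T;H^3)$ solves (8). The drift lies in $L^2(0,T;H^{-1})$, and the noise term is an $H^1$-valued local martingale.

Itô's formula then holds for $\|\nabla u\|^2$. It also holds for any $C^2$ functional on $H^1$ whose second derivative is uniformly continuous on bounded sets and whose $L^2$-gradient maps $H^1$ continuously and boundedly into $H^1$. Both statements follow by applying the Hilbert-space Itô formula to a spatial mollification of $u$ and removing the mollification. They cover all functionals used below.

By (3), $\sum_k|\nabla(f_kF(u))|^2=\kappa F'^2|\nabla u|^2+qm$. In Itô's formula, the first term on the right cancels the contribution of the Stratonovich correction. So for smooth $h$ with bounded derivatives of order two and higher,

$$d\!\int h(u)=\int\Big[-mh''\nabla u\cdot\nabla\mu-\lambda h'P+\tfrac{\gamma^2}2qmh''\Big]dt-\gamma\sum_k\Big(\int f_kFh''\nabla u\Big)\cdot d\beta^k.\tag{9}$$

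For the gradient we use $\|\nabla^2v\|=\|\Delta v\|$ and the pointwise identity
$$(\Delta F(u))^2-\Delta u\,\Delta\Phi(u)=F''(u)^2|\nabla u|^4 .$$
They give

$$\begin{aligned}d\,\tfrac12\|\nabla u\|^2={}&\Big[\int m\nabla\Delta u\cdot\nabla\mu-\lambda\|\nabla P(u)\|^2+\tfrac{\gamma^2}2\Big(\kappa\int F''^2|\nabla u|^4+L\Big)\Big]dt\\&+\gamma\sum_k\Big(\int f_kF\nabla\Delta u\Big)\cdot d\beta^k.\end{aligned}\tag{10}$$

Here, by (3),
$$L=-2\int qF(u)\Delta F(u)+\sum_k\|2\nabla f_k\cdot\nabla F(u)+F(u)\Delta f_k\|^2 .$$
One integration by parts shows that $|L|\le C\|F(u)\|_{H^1}^2$.

### Existence

We use the following standard principle twice; see [BFH, Ch. 2] and [DGT, Lemma 2.1].

> **(SC)** Let $u_j$ be adapted solutions of a sequence of stochastic equations driven by Brownian motions $\beta_j$. Suppose their laws are tight in a Polish space of continuous Hilbert-space-valued paths. Then, along a subsequence, there are copies of $(u_j,\beta_j)$ that solve the same equations and converge almost surely to some $(u,\beta)$. The limit $\beta$ is a family of Brownian motions for the augmented filtration of $(u,\beta)$. If adapted integrands converge in probability in $L^2(0,T;\ell^2)$, their stochastic integrals converge in probability in $L^2(0,T)$.

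Real functionals of $u_j$ that are bounded in probability may be included in this Skorokhod representation. They then converge almost surely.

**Proposition 4.** *Equation (8) has a martingale solution in $C([0,T];H^1)\cap L^2(0,T;H^3)$ such that, for every $j<\infty$,*

$$\mathbb E\sup_t\|u\|_{H^1}^j+\mathbb E\int_0^T\big(\|u\|_{H^3}^2+\lambda\|P(u)\|_{H^1}^2\big)dt\le C_{\varepsilon,j}.\tag{11}$$

*Proof.* Project (8) onto trigonometric polynomials of degree at most $N$. This gives an SDE with locally Lipschitz coefficients. The projection commutes with derivatives and decreases the quadratic Itô terms. Hence (10), and (9) with $h=\frac12(r-\frac12)^2$, hold with "$\le$".

For $d\le3$,
$$\|\nabla u\|_4^4\le C\|\nabla u\|\|\Delta u\|^3\le C\|\nabla u\|^{5/2}\|\nabla\Delta u\|^{3/2}.$$
Because of the cutoff, $\gamma^2\|\nabla u\|_4^4\le\eta\|\nabla\Delta u\|^2+C_{\varepsilon,\eta}$ for any $\eta>0$. Moreover $m\ge c_\varepsilon$, the functions $m,F',F'',W''$ are bounded, and $(r-\frac12)P\ge P^2$. Thus $Z=1+\|u-\frac12\|^2_{H^1}$ satisfies
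$$dZ+\big(c_\varepsilon\|\nabla\Delta u\|^2+2\lambda\|P(u)\|_{H^1}^2\big)dt\le C_\varepsilon Z\,dt+dM,$$
where $d\langle M\rangle\le C_\varepsilon(Z+\|\nabla\Delta u\|^2)dt$. After localisation, the Burkholder–Davis–Gundy (BDG), Young and Gronwall inequalities give global existence and (11), uniformly in $N$ and $\lambda$.

For fixed $\lambda$, the equation also bounds the approximations in probability in $C^{1/4}([0,T];H^{-1})$. They are therefore tight in $C([0,T];L^2)\cap L^2(0,T;H^2)$, and we apply (SC). Almost surely, $\nabla\mu$ converges weakly in $L^2(Q)$, while $\gamma$ and all coefficient functions of $u$ converge strongly in $L^2$. So the limit solves (8), and (11) follows by lower semicontinuity.

Finally, a process in $L^2(0,T;H^3)$ with drift in $L^2(0,T;H^{-1})$ and an $H^1$-valued martingale part is continuous in $H^1$ [KR]. ∎

### The remainder

All errors caused by excursions out of $I$ will be bounded by $C_\varepsilon R$, where

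$$R=\|P(u)\|_{H^1}(1+\|u\|_{H^2})^3 .$$

Use $\|u\|_{H^2}^2\le C\|u\|_{H^1}\|u\|_{H^3}$ and $\|P(u)\|_{H^1}\le\|u\|_{H^1}$. Hölder's inequality and (11) give

$$\begin{aligned}\mathbb E\int_0^TR\,dt&\le C\Big(\mathbb E\!\int_0^T\!(1+\|u\|_{H^3})^2\Big)^{3/4}\Big(\mathbb E\!\int_0^T\!\|P(u)\|_{H^1}^2\Big)^{1/8}\Big(\mathbb E\!\int_0^T\!(1+\|u\|_{H^1})^{18}\Big)^{1/8}\\&\le C_\varepsilon\lambda^{-1/8}.\end{aligned}$$

Only finitely many constants $C_\varepsilon$ occur below, and none depends on $\lambda$. **We fix $\lambda=\lambda(\varepsilon)$ so large that each of them satisfies**

$$C_\varepsilon\,\mathbb E\int_0^TR\,dt\le1.\tag{12}$$

The next lemma is a variant of the inequality $\int|\nabla u|^4/u^2\le C\|\Delta u\|^2$ for non-negative functions; compare [LV].

**Lemma 5.** *For $u\in H^2$, the function $w=\mathbf 1_{\{u\in I\}}|\nabla u|/\sqrt{\delta(u)}$ satisfies $\|w\|_4^4\le C\|\Delta u\|^2+C_\varepsilon R$.*

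*Proof.* Put $g(r)=1/(\varepsilon+r_+)$ and
$$U=\int_{\{u>0\}}g(u)^2|\nabla u|^4,\qquad V=\varepsilon^{-2}\int_{\{u<0\}}|\nabla u|^4 .$$
From $\int\operatorname{div}(g(u)|\nabla u|^2\nabla u)=0$ we get
$$U=\int g(u)\big(|\nabla u|^2\Delta u+2\nabla^2u\,\nabla u\cdot\nabla u\big)\le3\|\Delta u\|(U+V)^{1/2}.$$
Hence $U\le9\|\Delta u\|^2+V$. Also $V\le\varepsilon^{-2}\|\nabla P(u)\|\|\nabla u\|_6^3\le C_\varepsilon R$. In (CH), add the same estimate for $1-u$. ∎

## 4. The entropy estimate

The penalty does not conserve mass, so we introduce a stopping time. Let $\eta_0=\frac13\operatorname{dist}(\bar u_0,\partial I)$ and
$$\tau=T\wedge\inf\Big\{t:\lambda\int_0^t\|P(u)\|_1ds\ge\eta_0\Big\}.$$
Then $|\bar u(t)-\bar u_0|\le\eta_0$ for $t\le\tau$. Put
$$X=1+\int G(u),\qquad \Lambda=\lambda\int_0^\tau\!\!\int G'(u)P(u)\,dt .$$

**Proposition 6.** *We have*

$$\mathbb E\Big(\sup_{t\le\tau}X+\int_0^\tau\|\Delta u\|^2dt+\Lambda\Big)^2\le C.\tag{13}$$

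*As $\varepsilon\to0$, $\mathbb P(\tau<T)\to0$ and $\lambda\int_0^T\|P(u)\|_1dt\to0$ in probability.*

*Proof.* Take $h=G$ in (9). Since $mG''=1$ and $FG''=H'$,

$$dX+\Big(\|\Delta u\|^2+\lambda\int G'P\Big)dt=\int\Big[-W''|\nabla u|^2+\tfrac{\gamma^2}2q\Big]dt+\gamma\sum_k\Big(\int H(u)\nabla f_k\Big)\cdot d\beta^k .$$

For $t\le\tau$ we have $\|u\|_1\le|\bar u|+2\|P(u)\|\le CX^{1/2}$. So, by Lemma 3(3) and interpolation,
$$-\int W''|\nabla u|^2\le\tfrac12\|\Delta u\|^2+C\|u\|_1^2\le\tfrac12\|\Delta u\|^2+CX.$$
By Lemma 3(2), the quadratic variation of the martingale grows at rate at most $CX^2$. The BDG and Gronwall inequalities give (13).

By Lemma 3(1), $\lambda\int_0^\tau\|P(u)\|_1dt\le C\Lambda/|\log\varepsilon|$. The left side equals $\eta_0$ on $\{\tau<T\}$. This proves the remaining claims. ∎

## 5. The singular correction for $m(r)=r(1-r)$

**Proposition 7.** *In (CH) with $n=1$, $\ \mathbb E\int_0^\tau\gamma^2\|\Phi(u)\|^2dt\le C$.*

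*Proof.* **Step 1: auxiliary functions.** Put
$$\ell=-\log(4m)\ge0,\qquad b(r)=\int_{1/2}^r\ell,\qquad B(r)=\int_{1/2}^r\ell F'^2 .$$
Then $m\ell'=-m'$ and $(F(\ell+2))'=\ell F'$. The functions $m',m'',A'$ vanish outside $I$, and $m',A',m\ell,F\ell$ are bounded uniformly in $\varepsilon$. On $I$,
$$|m''|+|\ell'|\le C/\delta,\qquad 1+\ell\le C/\sqrt\delta .$$
Everywhere $\ell\le C|\log\varepsilon|$, so $|b|\le C+C|\log\varepsilon||P|$. Lemma 3(1) now gives

$$\|u\|^2+\|b(u)\|^2\le CX.\tag{14}$$

Since $F'^2\le S'/(4S(1-S))$, we have $|\Phi|\le C(1+\ell)$. Integrating $(\Phi^2)'=2\Phi F'^2$ from $\frac12$ gives $\Phi^2\le C(|\Phi|+|B|)$, and hence $\Phi^2\le C(1+|B|)$.

The function $B$ has the sign of $r-\frac12$ and is uniformly bounded on $[\eta_0,1-\eta_0]$. For $t\le\tau$ we have $\bar u\in[2\eta_0,1-2\eta_0]$. Therefore

$$B(r)(r-\bar u)\ge\eta_0|B(r)|-C\ge c\,\Phi(r)^2-C'\qquad(r\in\mathbb R).\tag{15}$$

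**Step 2: the functional.** Let $\mathcal Ng=(-\Delta)^{-1}(g-\bar g)$ and put
$$\psi=\mathcal Nu,\qquad\chi=\mathcal Nb(u),\qquad Y=\int b(u)\psi .$$
By (14), $|Y|\le CX$. The $L^2$-gradient of $Y$ is $v=\ell(u)\psi+\chi$, and
$$\nabla v=\ell'\psi\nabla u+\ell\nabla\psi+\nabla\chi .$$
The second derivative of $Y$ in the direction $g$ is $\int\ell'\psi g^2+2\int\ell g\,\mathcal Ng$. Thus
$$dY=(Y_1+Y_2+\gamma^2Y_3)\,dt+dM,$$
where $M$ is a true martingale by (11), and

$$\begin{aligned}Y_1&=-\int\Delta u\operatorname{div}(m\nabla v)-\int A'\nabla u\cdot\nabla v,\qquad\qquad Y_2=-\lambda\int Pv,\\
Y_3&=-\frac\kappa2\int F'^2\nabla u\cdot\nabla v+\frac12\int\ell'\psi\big(\kappa F'^2|\nabla u|^2+qm\big)+\Gamma,\\
\Gamma&=\sum_k\int\ell\,\nabla(f_kF)\cdot\nabla\mathcal N(f_kF).\end{aligned}$$

**Step 3: the entropy dissipation controls $Y_1$.** Since $W^{2,4}\subset W^{1,\infty}$ and $H^1\subset L^4$ for $d\le3$,

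$$\begin{aligned}K&:=\|\psi\|_{W^{1,\infty}}+\|\chi\|_{W^{1,\infty}}+\|\Delta\psi\|+\|\Delta\chi\|\\&\le C(\|u\|_4+\|b(u)\|_4)\le C+C_\varepsilon\|P(u)\|_{H^1}.\end{aligned}$$

Using $m\ell'=-m'$, we compute
$$\operatorname{div}(m\nabla v)=-\psi\big(m'\Delta u+m''|\nabla u|^2\big)+m'\nabla u\cdot\big((\ell-2)\nabla\psi+\nabla\chi\big)+m(\ell\Delta\psi+\Delta\chi).$$
By Step 1, its $L^2$ norm is at most $CK(1+\|\Delta u\|+\|w\|_4^2)$. Also $|A'\nabla u\cdot\nabla v|\le CK(w+w^2)$. Hence
$$|Y_1|\le CK(1+\|\Delta u\|)(1+\|\Delta u\|+\|w\|_4^2).$$
For the constant part of the bound on $K$, apply Lemma 5. For the other part, use $\|w\|_4^2\le C_\varepsilon\|u\|_{H^2}^2$. We obtain
$$|Y_1|\le C(1+\|\Delta u\|^2)+C_\varepsilon R .$$
By (12) and (13), $\mathbb E\int_0^\tau|Y_1|dt\le C$.

**Step 4: the penalty.** By $H^2\subset L^\infty$ and (14), $\|v\|_\infty\le C|\log\varepsilon|X^{1/2}$. Lemma 3(1) and (13) give
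$$\mathbb E\int_0^\tau|Y_2|dt\le C\,\mathbb E\big[\Lambda\sup_{t\le\tau}X^{1/2}\big]\le C.$$

**Step 5: the noise terms are coercive.** The two terms of $Y_3$ containing $\ell'\psi F'^2|\nabla u|^2$ cancel. Integrating the others by parts,

$$Y_3=-\frac\kappa2\int B(u)(u-\bar u)-\frac\kappa2\int\Phi(u)\big(b(u)-\overline{b(u)}\big)-\frac12\int qm'\psi+\Gamma .$$

Since $\ell\nabla(f_kF)=\nabla\big(f_kF(\ell+2)\big)-2F\nabla f_k$,
$$\Gamma=\sum_k\int\Big[f_kF(\ell+2)\big(f_kF-\overline{f_kF}\big)-2F\nabla f_k\cdot\nabla\mathcal N(f_kF)\Big].$$
As $F$ and $F\ell$ are bounded, $|\Gamma|\le C$. By (14), (15) and Young's inequality,
$$Y_3\le-c\|\Phi(u)\|^2+CX\qquad(t\le\tau).$$
Integrate $dY$ over $[0,\tau]$, take expectations, and use (13). ∎

## 6. The energy estimate for $n\ge2$

In this section we assume the hypotheses under which (7) is claimed. Put
$$\mathcal E=C_0+\int\big(\tfrac12|\nabla u|^2+W(u)\big),\qquad D=\int m|\nabla\mu|^2 .$$
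For $t\le\tau$ the mean $\bar u$ is bounded. By Lemma 3(3) and Poincaré's inequality, we can choose $C_0$ independent of $\varepsilon$ so that
$$\mathcal E\ge1+\tfrac14\|\nabla u\|^2+\|W(u)\|_1\qquad(t\le\tau).$$

**Proposition 8.** $\ \mathbb E\log\big(\sup_{t\le\tau}\mathcal E+\int_0^\tau D\,dt\big)\le C$.

*Proof.* Add (10) and (9) with $h=W$, and use Lemma 3(3). This gives
$$d\mathcal E+D\,dt\le C\big(\lambda\|P(u)\|_1+\Pi\big)dt+dM,\qquad d\langle M\rangle\le\kappa D\,dt,$$
where the energy production is
$$\Pi=\int F''^2|\nabla u|^4+\|F(u)\|_{H^1}^2+\int|A'(u)| .$$

Let $t\le\tau$. In (CH), Lemma 3(4)–(5) gives $\Pi\le C(\|w\|_4^4+\mathcal E)$. In (TF), the same bounds and Poincaré's inequality give
$$\Pi\le C\big(\|w\|_4^4+\|\nabla u\|_4^4+\mathcal E\big).$$
Here $d\le2$, so Ladyzhenskaya's inequality yields $\|\nabla u\|_4^4\le C\mathcal E\|\Delta u\|^2$. In both settings, Lemma 5 therefore gives
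$$\Pi\le C\mathcal E(1+\|\Delta u\|^2)+C_\varepsilon R .$$

Since $\log$ is concave and $\mathcal E\ge1$, Itô's formula gives
$$d\log\mathcal E+\frac D{\mathcal E}dt\le\Big[C\big(1+\|\Delta u\|^2+\lambda\|P(u)\|_1\big)+C_\varepsilon R\Big]dt+\frac{dM}{\mathcal E}.$$
The integral of the bracket over $[0,\tau]$ has expectation at most $C$, by (12), (13) and the definition of $\tau$. The last term has quadratic variation at most $\kappa\int_0^\tau D/\mathcal E\,dt$. The BDG and Young inequalities give
$$\mathbb E\Big[\sup_{t\le\tau}\log\mathcal E+\int_0^\tau\frac D{\mathcal E}dt\Big]\le C.$$
The claim follows from $\sup\mathcal E+\int_0^\tau D\,dt\le(\sup\mathcal E)\big(1+\int_0^\tau D/\mathcal E\,dt\big)$. ∎

## 7. Proof of Theorems 1 and 2

We restore the subscripts. Take a sequence $\varepsilon\to0$ with $\sum\mathbb P(\tau_\varepsilon<T)<\infty$. In Steps 1 and 2, "bounded" means bounded in probability, uniformly in $\varepsilon$.

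**Step 1: bounds.** Since $\mathbb P(\tau_\varepsilon<T)\to0$, the quantities estimated in Propositions 6–8 are bounded on all of $[0,T]$ whenever the proposition applies. In particular, $u_\varepsilon$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^2)$, and hence in $L^4(0,T;H^1)$.

In (TF), $u_\varepsilon$ is also bounded in $L^\infty(0,T;H^1)$. It is therefore bounded in $L^\infty(0,T;L^j)$ for every $j<\infty$, and $\nabla u_\varepsilon$ is bounded in $L^4(Q)$.

We deduce the following.

* $m_\varepsilon(u_\varepsilon)$ is bounded in $L^4(0,T;H^1)$. In (CH) this holds because $m_\varepsilon$ and $m_\varepsilon'$ are uniformly bounded. In (TF), $|m_\varepsilon'|\le C(1+|r|^3)$, which even gives a bound in $L^4(0,T;W^{1,3})$.
* $F_\varepsilon(u_\varepsilon)$ is bounded in $L^\infty(0,T;L^4)$.
* $A_\varepsilon(u_\varepsilon)$ is bounded in $L^\infty(0,T;L^{1/\theta})$ for some $\theta<1$, by Lemma 3(4).
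* $\gamma_\varepsilon^2\Phi_\varepsilon(u_\varepsilon)$ is bounded in $L^2(Q)$. For $n=1$ this is Proposition 7. In (CH) with $n>1$, $\Phi_\varepsilon$ is uniformly bounded because $F'^2\in L^1(I)$. In (TF), $|\Phi_\varepsilon|\le C(1+|r|^3)$.

**Step 2: tightness.** We have $H^4\subset C^2$. By Step 1, the drift of (8) without the penalty, written as in (4), is bounded in $L^{4/3}(0,T;H^{-4})$. By localisation, the BDG inequality and Kolmogorov's criterion, the stochastic integral is bounded in $C^{1/4}([0,T];H^{-1})$. By Proposition 6, the time integral of the penalty tends to zero in probability in $C([0,T];L^1)$.

Hence $(u_\varepsilon)$ is tight in $C([0,T];H^{-5})$. Interpolating with the bound in $L^2(0,T;H^2)$, it is tight in
$$C([0,T];H^{-5})\cap L^2(0,T;H^1).$$

Apply (SC), including all the real quantities above. Almost surely, these quantities converge, $\tau_\varepsilon=T$ for small $\varepsilon$, and
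$$u_\varepsilon\to u\ \text{ in }C([0,T];H^{-5})\cap L^2(0,T;H^1),\qquad\Delta u_\varepsilon\rightharpoonup\Delta u\ \text{ in }L^2(Q),$$
$$\lambda(\varepsilon)P(u_\varepsilon)\to0\ \text{ in }L^1(Q).$$
Since $\lambda\ge1$, we get $u\in\bar I$ a.e. Since $\varepsilon\int_0^T\|\nabla u_\varepsilon\|^2dt\to0$, we get $\gamma_\varepsilon\to1$ in measure.

**Step 3: estimates (5) and (6).** Each of $G_\varepsilon$ and $\Phi_\varepsilon^2$ is monotone on either side of $\frac12$. They eventually agree with $G$ and $\Phi^2$ on each compact subset of $I$. So $r_\varepsilon\to r\in\bar I$ implies
$$\liminf G_\varepsilon(r_\varepsilon)\ge G(r),\qquad\liminf\Phi_\varepsilon(r_\varepsilon)^2\ge\Phi(r)^2 .$$
Fatou's lemma and (13) give (5). If $n\ge2$, then $G=\infty$ on $\partial I$, so $u\in I$ a.e.

If $n=1$, Fatou's lemma and Proposition 7 give $\mathbb E\int_Q\Phi(u)^2<\infty$. This is equivalent to (6), and again $u\in I$ a.e.

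**Step 4: the equation.** Fix a sample point at which the above convergences hold. The functions
$$m_\varepsilon(u_\varepsilon),\quad F_\varepsilon(u_\varepsilon),\quad A_\varepsilon(u_\varepsilon),\quad\Phi_\varepsilon(u_\varepsilon)$$
converge in measure to $m(u),F(u),A(u),\Phi(u)$. This is clear when $u\in I$ a.e. In the remaining case, (CH) with $1<n<2$, the four coefficients converge uniformly on $\mathbb R$ to their limits composed with $\pi$.

Also $m_\varepsilon'(u_\varepsilon)\nabla u_\varepsilon\to\nabla m(u)$ in measure, because $\nabla u=0$ a.e. on $\{u\in\partial I\}$. The squares of these gradients are uniformly integrable. In (CH) they are dominated by $C|\nabla u_\varepsilon|^2$, and in (TF) the gradients are bounded in $L^3(Q)$.

Step 1 and Vitali's theorem now give
$$m_\varepsilon(u_\varepsilon)\to m(u)\ \text{ in }L^2(0,T;H^1),\qquad\gamma_\varepsilon F_\varepsilon(u_\varepsilon)\to F(u)\ \text{ in }L^2(Q),$$
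$$A_\varepsilon(u_\varepsilon)\to A(u),\qquad\gamma_\varepsilon^2\Phi_\varepsilon(u_\varepsilon)\to\Phi(u)\qquad\text{in }L^1(Q).$$

Together with the weak convergence of $\Delta u_\varepsilon$, these identify the limit of every drift term of (8) tested with $\varphi$. The stochastic integrals converge by (SC). So (4) holds for a.e. $t$, and by continuity for all $t$.

**Step 5: estimate (7).** Under its hypotheses, $j_\varepsilon=F_\varepsilon(u_\varepsilon)\nabla\mu_\varepsilon$ is almost surely bounded in $L^2(Q)$. Let $j$ be a weak limit point. By Step 4,
$$m_\varepsilon(u_\varepsilon)\nabla\mu_\varepsilon=F_\varepsilon(u_\varepsilon)j_\varepsilon$$
converges in distributions to $J$, and along a subsequence to $F(u)j$. Thus $J=F(u)j$, and
$$\int_Q\frac{|J|^2}{m(u)}\le\lim_{\varepsilon\to0}\int_0^TD_\varepsilon\,dt .$$
Proposition 8 and Fatou's lemma give (7). This proves both theorems. ∎
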